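\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,tikz}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\Jop}{\mathbf{J}}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\title{Hyperbolic Fourier series and the alternating method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedenmalm and Montes-Rodr\'{\i}guez (2024) showed that every distribution on
the extended real line has exactly one expansion
\[
f(t)=a_0+\sum_{n\ne0}\big(a_n\,\e^{\imag\pi nt}+b_n\,\e^{-\imag\pi n/t}\big)
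\]
with coefficients of polynomial growth. We give a short proof based on the
Poisson kernel and the maximum principle. It needs no modular function, no
tiling of the half-plane, and no analytic continuation. With a few textbook
properties of the modular lambda function added, the same lemmas yield the
expansion of an arbitrary harmonic function and the sharp uniqueness theorem.
\end{abstract}

\maketitle

\section{Overview}

To expand a harmonic function $f$ on the upper half-plane in a hyperbolic
Fourier series is to solve the equation
\[
f(\tau)=F(\tau)+G(-1/\tau)
\]
with $2$-periodic harmonic functions $F,G$. We first solve it on the lens where
both $\tau$ and $-1/\tau$ have imaginary part greater than a small number $y$.
The straight side of this lens falls short of a full period by a gap of length
about $y^2$, and the proof uses this gap twice. Since the gap has positive
length, the alternating method of Schwarz and Neumann converges, and gives a
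solution on the lens at the cost of a factor $y^{-3}$. Since the gap is much
shorter than $y$, solutions of the homogeneous equation shrink, modulo
constants, by a factor $O(y)$ from height $y$ to height $2y$. The second fact
gives uniqueness, and it also makes the solutions on the lenses converge as
$y\to0$.

The theorems, all of which are due to Hedenmalm and Montes-Rodr\'{\i}guez
\cite{HM}, are stated in Section \ref{sec:hfs}, where we also compare with the
earlier proofs. After the preparations of Section \ref{sec:prep}, we prove
uniqueness in Section \ref{sec:uniq} and existence in Section \ref{sec:alt}.
At that point the main theorem is proved. Section \ref{sec:beyond} is a
supplement which treats functions and coefficients of faster growth.

\section{Some notation}

For $y\ge0$, let $\Hyp_y:=\{\tau\in\C:\im\tau>y\}$, and let $\Hyp:=\Hyp_0$. The
involution $S\tau:=-1/\tau$ fixes $\imag$ and satisfies
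$\im S\tau=|\tau|^{-2}\im\tau$. Harmonic functions are complex-valued, and
\emph{periodic} always means $2$-periodic. For $n\in\Z$ we put
\[
e_n(x+\imag y):=\e^{\imag\pi nx-\pi|n|y},\qquad x\in\R,\ y\ge0,
\]
so that $e_n(\tau)$ equals $\e^{\imag\pi n\tau}$ for $n\ge0$ and
$\e^{\imag\pi n\bar\tau}$ for $n<0$.

\section{Hyperbolic Fourier series}
\label{sec:hfs}

\subsection{Existence and uniqueness for distributions}

Let $\Jop\varphi(t):=t^{-2}\varphi(-1/t)$. As in \cite{HM}, a \emph{test
function} is a function $\varphi\in C^\infty(\R)$ for which $\Jop\varphi$
extends smoothly across $0$. A \emph{distribution on the extended real line} is
a linear functional $\varphi\mapsto\langle\varphi,f\rangle$ on the test
functions which is bounded in one of the norms
\[
\|\varphi\|_{(r)}:=\|\varphi\|_{C^r[-1,1]}+\|\Jop\varphi\|_{C^r[-1,1]},
\qquad r=0,1,2,\ldots.
\]
Bounded functions act by integration over $\R$. In particular,
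$\langle\varphi,e_n\circ S\rangle=\langle\Jop\varphi,e_n\rangle$. The main
theorem is the following \cite[Theorem 3.3.1]{HM}.

\begin{thm}
\label{thm:main}
For every distribution $f$ on the extended real line, there is exactly one
choice of coefficients $a_0$ and $a_n,b_n$ $(n\ne0)$ of at most polynomial
growth such that
\begin{equation}
\label{eq:hfs}
f(t)=a_0+\sum_{n\ne0}\big(a_n\,\e^{\imag\pi nt}+b_n\,\e^{-\imag\pi n/t}\big).
\end{equation}
The series converges absolutely when applied to any test function.
\end{thm}

The proof is completed in Subsection \ref{ss:distr}.

\begin{rem}
The weak-star completeness in $L^\infty(\R)$ of the functions in \eqref{eq:hfs}
goes back to \cite{HM11}. Radchenko and Viazovska \cite{RV} solved a closely
related functional equation by contour integration against modular kernels.
Building on this and on Knopp's work on automorphic integrals (see
\cite{Knopp}), Bondarenko, Radchenko, and Seip \cite{BRS} obtained a
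holomorphic form of the theorem. Modular kernels also underlie the explicit
biorthogonal system of \cite{BHMRV}. Gerbelli-Gauthier and Venkatesh \cite{GV}
derive interpolation theorems, including one for the present system, from the
cohomology of Fuchsian groups with coefficients in infinite-dimensional
representations.
\end{rem}

\subsection{Expansion of a harmonic function}

The counterpart of \eqref{eq:hfs} in the upper half-plane is
\begin{equation}
\label{eq:hhfs}
f(\tau)=a_0+\sum_{n\ne0}\big(a_n\,e_n(\tau)+b_n\,e_n(S\tau)\big),
\qquad\tau\in\Hyp.
\end{equation}
This series converges locally uniformly whenever the coefficients are
\emph{subexponential}, that is, $O(\e^{\epsilon|n|})$ for each $\epsilon>0$. We
shall obtain Theorem \ref{thm:main} from its harmonic form
\cite[Theorem 3.6.1]{HM}.

\begin{thm}
\label{thm:harm}
Let $f$ be harmonic in $\Hyp$, and suppose that for some $C,k\ge0$,
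\begin{equation}
\label{eq:growth}
|f(\tau)|\le C\bigg(\frac{1+|\tau|^2}{\im\tau}\bigg)^k
=C\bigg(\frac1{\im\tau}+\frac1{\im S\tau}\bigg)^k,\qquad\tau\in\Hyp.
\end{equation}
Then $f$ has exactly one expansion \eqref{eq:hhfs} with coefficients of at most
polynomial growth.
\end{thm}

Uniqueness is proved in Subsection \ref{ss:uniq}, and existence in Subsection
\ref{ss:exist}.

\begin{rem}
The proof closest to ours is that of \cite{HM}, from which we take the idea of
treating the expansion as a boundary value problem for harmonic functions.
There, $f$ is first split, with growth control, into holomorphic and
conjugate-holomorphic parts. A Dirichlet problem with unbounded data is solved
on the fundamental domain of the theta group, by means of the modular lambda
function and its asymptotics at the cusp. The solution is continued to $\Hyp$
by infinitely many reflections, and is then estimated along the orbits of a
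Gauss-type map. Uniqueness rests on a separate result about modular functions.
Here, Lemmas \ref{lem:max}, \ref{lem:decay}, and \ref{lem:lens} take the place
of all these steps.

The longer argument does give finer information, which is not part of the
theorems stated here and which we do not recover. For instance, we get
$a_n,b_n=O(|n|^{k+3})$ under \eqref{eq:growth}, while
\cite[Corollary 8.5.2]{HM} has $O(|n|^k\log^2|n|)$ for $k>0$.
\end{rem}

The next two results \cite[Theorems 3.6.4, 3.6.6, and 3.7.3]{HM} go beyond
distribution theory. The second involves the modular lambda function $\lambda$.

\begin{thm}
\label{thm:general}
Every harmonic function in $\Hyp$ has an expansion \eqref{eq:hhfs} with
subexponential coefficients.
\end{thm}

\begin{thm}
\label{thm:sharp}
Suppose that \eqref{eq:hhfs} holds with $f=0$ and subexponential coefficients,
and that for some integer $k\ge1$,
\[
a_n=o\big(|n|^{-3/4}\e^{2\pi\sqrt{k|n|}}\big)\quad\text{as }|n|\to\infty.
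\]
Then there are polynomials $Q_+,Q_-$ of degree less than $k$ such that
\[
a_0+\sum_{n\ne0}a_ne_n=Q_+(\lambda)+\overline{Q_-(\lambda)},\qquad
\sum_{n\ne0}b_ne_n=-Q_+(1-\lambda)-\overline{Q_-(1-\lambda)}.
\]
In particular, if $k=1$, all the coefficients vanish.
\end{thm}

The proofs are in Subsections \ref{ss:general} and \ref{ss:sharp},
respectively.

\section{Preparatory work}
\label{sec:prep}

\subsection{Periodic harmonic functions}

We use the following standard facts; see, e.g., \cite{Ahlfors} and
\cite[Chapter I]{GM}. A harmonic function on a domain is constant if its
modulus attains its maximum there. A bounded harmonic function on a bounded
domain vanishes if it tends to $0$ at all but finitely many boundary points
(Lindel\"of's maximum principle). In a half-plane, the Poisson integral of a
bounded function tends to that function at its points of continuity, and the
Poisson kernel at $w$ gives a boundary segment the mass $\theta/\pi$, where
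$\theta$ is the angle which the segment subtends at $w$.

For $y\ge0$, let $\mathscr P_y$ consist of the periodic harmonic functions on
$\Hyp_y$ that are bounded on $\Hyp_s$ for each $s>y$. By the removable
singularity theorem, these are the harmonic functions of $q=\e^{\imag\pi\tau}$
in the disk $|q|<\e^{-\pi y}$. So if $F\in\mathscr P_y$ and $s>y$, the supremum
of $|F|$ over $\Hyp_s$ is attained on the line $\im\tau=s$, and
\begin{equation}
\label{eq:coeff}
F=\sum_{n\in\Z}c_ne_n,\qquad |c_n|\le\e^{\pi|n|s}\sup_{\Hyp_s}|F|.
\end{equation}

\subsection{Lenses, gaps, and pairs}

For $0<y\le\frac12$, the set $S(\Hyp_y)$ is the open disk with diameter
$[0,\imag/y]$. The \emph{lens}
\[
L_y:=\Hyp_y\cap S(\Hyp_y)
\]
is bounded, convex, and $S$-invariant, and it contains $\imag$. As $y\to0$, the
lenses increase to $L_0:=\Hyp$. Put
\[
\alpha:=\sqrt{1-y^2},\qquad p_y:=\alpha+\imag y,\qquad
p_y':=Sp_y+2=2-\alpha+\imag y.
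\]
The boundary of $L_y$ consists of the \emph{chord}
$I_y:=\{x+\imag y:|x|<\alpha\}$, the arc $S(I_y)$, and the two corners $p_y$ and
$Sp_y=-\alpha+\imag y$. Since $|\tau|<1$ on the chord, we have
$S(I_y)\subset\Hyp_y$. The \emph{gap} is the closed segment
$\Gamma_y:=[p_y,p_y']$. The chord and the gap together make up one period of the
line $\im\tau=y$ (see Figure \ref{fig:lens}), and the length of the gap
satisfies
\begin{equation}
\label{eq:gap}
y^2\le|\Gamma_y|=\frac{2y^2}{1+\alpha}\le2y^2.
\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}[scale=2]
\draw[fill=gray!20] (0.866,0.5) arc (-30:210:1) -- cycle;
\draw[dashed] (-2,0.5) -- (-0.866,0.5);
\draw[dashed] (0.866,0.5) -- (2,0.5) node[right]{$\im\tau=y$};
\draw[line width=2.5pt] (0.866,0.5) -- (1.134,0.5);
\draw[line width=2.5pt] (-1.134,0.5) -- (-0.866,0.5);
\draw (-2,0) -- (2,0);
\foreach \x in {-1,0,1} \draw (\x,0.03) -- (\x,-0.03) node[below]{$\x$};
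\node at (0,1.2) {$L_y$};
\node[below] at (0,0.5) {$I_y$};
\node[below] at (1,0.5) {$\Gamma_y$};
\node[right] at (0.8,1.7) {$S(I_y)$};
\end{tikzpicture}
\caption{The lens, its chord, and the gap.}
\label{fig:lens}
\end{figure}

\begin{defn}
Let $0\le y\le\frac12$. A \emph{pair of level $y$} is an element $X=(F,G)$ of
$\mathscr P_y\times\mathscr P_y$. For $s\ge y$, we write
\[
\|X\|_s:=\sup_{\Hyp_s}\,\max\{|F|,|G|\},
\]
which is finite if $s>y$. The pair \emph{represents} $f$ if $F+G\circ S=f$ on
$L_y$. It is \emph{null} if it represents $0$, and \emph{normalized} if
$F(\imag)=0$.
\end{defn}

These properties survive restriction to a higher level. Any pair can be
normalized by passing to $(F-F(\imag),G+F(\imag))$. This does not change the
function represented, and it at most doubles the norms.

\section{Uniqueness for hyperbolic Fourier series}
\label{sec:uniq}

\subsection{The decay of null pairs}

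A null pair attains its norm on the gap.

\begin{lem}
\label{lem:max}
If $X=(F,G)$ is a null pair of level $y$, and $y<s\le\frac12$, then
\[
\|X\|_s=\max_{\Gamma_s}\,\max\{|F|,|G|\}.
\]
\end{lem}

\begin{proof}
By periodicity, $|F|$ or $|G|$ takes the value $\|X\|_s$ at some point
$\tau\in I_s\cup\Gamma_s$. As $(G,F)$ is null too, we may assume that $|F|$
does. If $\tau\in\Gamma_s$, we are done. If $\tau\in I_s$, then
$|G(S\tau)|=|F(\tau)|=\|X\|_s$, and $S\tau$ is an interior point of $\Hyp_s$.
Hence $G$ is constant, and $|G|=\|X\|_s$ on $\Gamma_s$ as well.
\end{proof}

The gap is so short that a harmonic function has little room to vary along it.

\begin{lem}
\label{lem:decay}
If $X$ is a normalized null pair of level $y$, where $0<y\le\frac14$, then
\[
\|X\|_{2y}\le32\,y\,\|X\|_y.
\]
\end{lem}

\begin{proof}
Write $X=(F,G)$, $s:=2y$, and $c:=F(p_s)$. Then $G(p_s')=G(Sp_s)=-c$, so each
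component of the null pair $Y:=(F-c,G+c)$ vanishes at an endpoint of
$\Gamma_s$. For $\tau\in\Gamma_s$ and $0<\rho<y$, we have
\[
\partial_xF(\tau)=\frac1{\pi\rho}\int_0^{2\pi}
F(\tau+\rho\,\e^{\imag t})\cos t\,dt,
\]
and likewise for $G$. Thus $|\partial_xF|,|\partial_xG|\le2\|X\|_y/y$ on
$\Gamma_s$. Since $|\Gamma_s|\le8y^2$ by \eqref{eq:gap}, Lemma \ref{lem:max}
gives $\|Y\|_s\le16y\|X\|_y$. Finally, $|c|=|F(\imag)-c|\le\|Y\|_s$, so that
$\|X\|_s\le2\|Y\|_s$.
\end{proof}

Let $m\ge0$, and let $j,l$ be integers with $j\ge l\ge m+5$. We apply the lemma
with $y=2^{-j},\ldots,2^{-l-1}$. Each time $32y\le2^{-m-1}$, so every normalized
null pair of level $2^{-j}$ satisfies
\begin{equation}
\label{eq:iter}
\|X\|_{2^{-l}}\le2^{-(m+1)(j-l)}\,\|X\|_{2^{-j}}.
\end{equation}

\subsection{Proof of uniqueness}
\label{ss:uniq}

\begin{proof}[Proof of Theorem \ref{thm:harm}, uniqueness]
Suppose that \eqref{eq:hhfs} holds with $f=0$ and coefficients of polynomial
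growth. Then $F:=\sum_na_ne_n$ and $G:=\sum_{n\ne0}b_ne_n$ form a null pair of
level $0$. Its normalization $X$ has $\|X\|_y=O(y^{-m})$ as $y\to0$, for some
$m\ge0$. Letting $j\to\infty$ in \eqref{eq:iter}, we find that
$\|X\|_{2^{-l}}=0$ for all large $l$. So $F$ and $G$ are constant. This means
that $a_n=b_n=0$ for $n\ne0$, and then $a_0=0$ by \eqref{eq:hhfs}.
\end{proof}

\section{The alternating method and its consequences}
\label{sec:alt}

\subsection{Solving the equation on a lens}

Neumann's variant of the Schwarz alternating method solves the Dirichlet problem
on the intersection of two domains by a sum of two functions, one harmonic in
each domain; see \cite[Chapter VII]{KK}. We apply it to $\Hyp_y$ and
$S(\Hyp_y)$, using periodic boundary data which vanish on the gaps.

\begin{lem}
\label{lem:lens}
Let $f$ be harmonic in $\Hyp$, and let $0<y\le\frac12$. Then $f$ is represented
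by a pair $X$ of level $y$ with
\[
\|X\|_y\le4\pi y^{-3}\sup_{L_y}|f|.
\]
\end{lem}

\begin{proof}
We write $I,p,p'$ for $I_y,p_y,p'_y$, and $C_b(I)$ for the bounded continuous
functions on $I$ with the supremum norm. Given $u\in C_b(I)$, extend it by $0$
to $\Gamma_y$, and then periodically to the line $\im\tau=y$. Let
$\mathbf Pu\in\mathscr P_y$ be the Poisson integral of the extension, and define
an operator on $C_b(I)$ by
\[
\mathbf Tu(\tau):=\mathbf Pu(S\tau),\qquad\tau\in I.
\]

\smallskip
\noindent{\sc Step I}: \emph{We have $\|\mathbf T\|\le1-y^3/(4\pi)$.}
Let $\tau=x+\imag y\in I$ and $w:=S\tau$. By symmetry in the imaginary axis, we
may assume that $x\le0$. If $\Gamma_y$ subtends the angle $\theta$ at $w$, then
$|\mathbf Tu(\tau)|\le(1-\theta/\pi)\|u\|$. Since $|p|=1$, $|p'|\le2$, and
$|\tau|<1$, we have
\[
\im w-y=\frac{y(\alpha^2-x^2)}{|\tau|^2},\qquad
|w-p|=\frac{|\bar p+\tau|}{|\tau|}=\frac{\alpha+x}{|\tau|},\qquad
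|w-p'|\le\frac3{|\tau|}.
\]
We compute the area of the triangle $w,p,p'$ in two ways, and use
\eqref{eq:gap} and $\alpha\ge\frac34$:
\[
\theta\ge\sin\theta=\frac{|\Gamma_y|\,(\im w-y)}{|w-p|\,|w-p'|}
\ge\frac{y^3(\alpha-x)}{3}\ge\frac{y^3}4.
\]

\smallskip
\noindent{\sc Step II}: \emph{The Neumann series.}
By Step I, the system
\[
u+\mathbf Tv=f|_I,\qquad v+\mathbf Tu=(f\circ S)|_I
\]
has a solution $u,v\in C_b(I)$ with
$\|u\|,\|v\|\le4\pi y^{-3}\sup_{L_y}|f|$. Put $F:=\mathbf Pu$ and
$G:=\mathbf Pv$. The function $F+G\circ S-f$ is bounded and harmonic in $L_y$.
It tends to $0$ at each point of the chord $I$ by the first equation, and at
each point of the arc $S(I)$ by the second. Only the two corners remain, so it
vanishes by Lindel\"of's maximum principle. Hence $X:=(F,G)$ is as required.
\end{proof}

\subsection{Proof of existence}
\label{ss:exist}

\begin{proof}[Proof of Theorem \ref{thm:harm}, existence]
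By \eqref{eq:growth}, $|f|\le C(2/y)^k$ on $L_y$. Put $m:=k+3$. For each
$j\ge1$, Lemma \ref{lem:lens} provides a normalized pair $X_j$ of level $2^{-j}$
which represents $f$, with
\[
\|X_j\|_{2^{-j}}\le C_1\,2^{mj}.
\]
The difference $X_{j+1}-X_j$ is a normalized null pair of level $2^{-j}$. So by
\eqref{eq:iter},
\[
\|X_{j+1}-X_j\|_{2^{-l}}\le C_2\,2^{-(m+1)(j-l)}\,2^{mj}
=C_2\,2^{ml}\,2^{l-j},\qquad j\ge l\ge m+5,
\]
where the constants do not depend on $j$ or $l$. These bounds are summable in
$j$. Hence $X_j$ converges, uniformly on each $\Hyp_s$ with $s>0$, to a pair
$X=(F,G)$ of level $0$ which represents $f$, and
\[
\|X\|_{2^{-l}}\le(C_1+2C_2)\,2^{ml},\qquad l\ge m+5.
\]
For large $|n|$, we use \eqref{eq:coeff} with $s=2^{-l}$, where
$|n|\le2^l<2|n|$. It shows that the Fourier coefficients of $F$ and $G$ are
$O(|n|^m)$. After merging the two constant terms, the identity $f=F+G\circ S$
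is the expansion \eqref{eq:hhfs}.
\end{proof}

\subsection{Distributions on the extended real line}
\label{ss:distr}

What remains is the routine passage between a distribution and its Poisson
extension.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a test function $\varphi$, the identity
$\varphi(t)=t^{-2}\Jop\varphi(-1/t)$ shows that
$\|\varphi^{(r)}\|_{L^1(\R)}\le C_r\|\varphi\|_{(r)}$. Integration by parts then
gives
\[
|\langle\varphi,e_n\rangle|,\ |\langle\Jop\varphi,e_n\rangle|
\le C_r|n|^{-r}\|\varphi\|_{(r)},\qquad n\ne0.
\]
So a series of the form \eqref{eq:hfs} with coefficients of polynomial growth
converges absolutely on test functions and defines a distribution.

For $\tau\in\Hyp$, the Poisson kernel $P_\tau(t):=\frac1\pi\im\frac1{t-\tau}$
is a test function, with $\Jop P_\tau=P_{S\tau}$ and
$|P_\tau^{(r)}|\le r!\,(\im\tau)^{-r-1}$. Hence, for any distribution $f$, the
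harmonic function $\tilde f(\tau):=\langle P_\tau,f\rangle$ obeys a bound
\eqref{eq:growth}. Moreover, $\tilde f$ determines $f$. Indeed, if
$\zeta(\tau):=(\tau-\imag)/(\tau+\imag)$, the test functions are the functions
$\phi(\zeta(t))/(1+t^2)$ with $\phi$ smooth on the unit circle, and
\[
P_\tau(t)=\frac1{\pi(1+t^2)}\sum_{n\in\Z}\rho^{|n|}\e^{\imag n\beta}
\zeta(t)^{-n},\qquad\text{where }\zeta(\tau)=\rho\,\e^{\imag\beta}.
\]
So if $\tilde f=0$, then $f$, regarded as a distribution on the circle, has no
nonzero Fourier coefficient.

Finally, $\langle P_\tau,e_n\rangle=e_n(\tau)$ and
$\langle\Jop P_\tau,e_n\rangle=e_n(S\tau)$. It follows that for coefficients of
polynomial growth, \eqref{eq:hfs} holds for $f$ if and only if \eqref{eq:hhfs}
holds for $\tilde f$. Theorem \ref{thm:harm} now gives both existence and
uniqueness.
\end{proof}

\section{Beyond polynomial growth}
\label{sec:beyond}

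\subsection{Division by the modular lambda function}

Without a growth restriction there are nonconstant null pairs, and they come
from $\lambda$. We need the following classical properties
\cite[Chapter 7]{Ahlfors}. The function $\lambda$ is holomorphic in $\Hyp$ and
omits the values $0$ and $1$. It is a power series $16q+O(q^2)$ in
$q=\e^{\imag\pi\tau}$, and
\[
\lambda(S\tau)=1-\lambda(\tau),\qquad
\lambda(\tau+1)=\frac{\lambda(\tau)}{\lambda(\tau)-1}.
\]
Thus $E_n:=(\lambda^n,-(1-\lambda)^n)$ is a null pair of level $0$ for each
$n\ge0$. The two identities also give $1-\lambda(\tau)=1/\lambda(S(\tau-1))$.
For $\tau\in\Gamma_s$, we have $\im S(\tau-1)\ge s/(s^2+s^4)\ge1/s-s$. So there
are constants $C_0>0$ and $0<s_0\le\frac12$ such that
\begin{equation}
\label{eq:lambda}
|\lambda|,\ |1-\lambda|\ge\frac{2}{C_0}\,\e^{\pi/s}\quad\text{on }\Gamma_s,
\qquad0<s\le s_0.
\end{equation}

Every null pair splits as $X=X_++\overline{X_-}$, where $X_\pm=(F_\pm,G_\pm)$
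are holomorphic null pairs of the same level. To see this, split each component
as a harmonic function of $q$, with $F_-(\imag)=G_-(\imag)=0$. On the lens, the
holomorphic function $F_++G_+\circ S$ is the conjugate of the holomorphic
function $-(F_-+G_-\circ S)$. So both are constant, and they vanish at $\imag$.

We now imitate the classical proof that a modular function with a single pole
is a polynomial in a Hauptmodul. For a holomorphic null pair $X=(F,G)$ of level
$y$, let $c$ be the value of $F$ at $q=0$, and put
\[
\mathbf BX:=\bigg(\frac{F-c}{\lambda},\ \frac{G+c}{1-\lambda}\bigg).
\]
This is again a holomorphic null pair of level $y$. By induction on $N$, there
are constants $c_0,c_1,\ldots$ such that
\begin{equation}
\label{eq:taylor}
X=\sum_{n<N}c_nE_n+\big(\lambda^N,(1-\lambda)^N\big)\cdot\mathbf B^NX,
\end{equation}
with componentwise multiplication. Since $|c|\le\|X\|_s$, Lemma \ref{lem:max}
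and \eqref{eq:lambda} give
\begin{equation}
\label{eq:shift}
\|\mathbf B^NX\|_s\le\big(C_0\,\e^{-\pi/s}\big)^N\|X\|_s,\qquad y<s\le s_0.
\end{equation}

\subsection{Expansion of an arbitrary harmonic function}
\label{ss:general}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Given $\epsilon>0$, choose $0<s\le\min\{\epsilon,s_0\}$ so small that
$C_0\,\e^{-\pi/s}\|E_1\|_\epsilon<1$. If $y<s$, then by \eqref{eq:shift} the
remainder in \eqref{eq:taylor} tends to $0$ in the norm $\|\cdot\|_\epsilon$ as
$N\to\infty$. In view of the splitting, every null pair of level $y<s$ is
therefore a limit, in this norm, of null pairs of level $0$.

The rest is Mittag-Leffler's argument. Choose levels $y_j\downarrow0$ such that
$y_j$ has the above property for $\epsilon=1/j$. By Lemma \ref{lem:lens}, $f$ is
represented by a pair $X_j$ of level $y_j$, and $X_{j+1}-X_j$ is null of level
$y_j$. For $j=1,2,\ldots$ in turn, we subtract a null pair of level $0$ from
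$X_{j+1}$ so as to get $\|X_{j+1}-X_j\|_{1/j}\le2^{-j}$. Then $X_j$ converges to
a pair of level $0$ which represents $f$. Its Fourier coefficients are
subexponential by \eqref{eq:coeff}.
\end{proof}

\subsection{The sharp uniqueness theorem}
\label{ss:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
With $R:=\sqrt k/s$, we have, as $s\to0$,
\begin{equation}
\label{eq:sum}
\e^{-\pi k/s}\sum_{n\ge1}n^{-3/4}\e^{2\pi\sqrt{kn}-\pi ns}
=\sum_{n\ge1}n^{-3/4}\e^{-\pi s(\sqrt n-R)^2}=O(1).
\end{equation}
Indeed, the terms with $\sqrt n<R/2$ contribute at most
$R^2\e^{-\pi sR^2/4}=o(1)$. We group the others by the integer part of
$\sqrt n$. In each group the factors $n^{-3/4}$ add up to
$O(R^{-1/2})=O(s^{1/2})$, and the maxima of the Gaussian factor over the groups
add up to $O(s^{-1/2})$.

Split the null pair $(\sum_na_ne_n,\sum_{n\ne0}b_ne_n)$ as
$X_++\overline{X_-}$, and let $X=(F,G)$ be one of $X_\pm$. For $n>0$, the $n$th
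coefficient of $F$ is $a_n$ or $\overline{a_{-n}}$. So the hypothesis and
\eqref{eq:sum} give $\sup_{\Hyp_s}|F|=o(\e^{\pi k/s})$. For $\tau\in\Gamma_s$, we
have $|\tau|\le1+2s^2$, hence $1/\im S\tau\le1/s+O(s)$, and so
$|G(\tau)|=|F(S\tau)|=o(\e^{\pi k/s})$, uniformly in $\tau$. By Lemma
\ref{lem:max}, $\|X\|_s=o(\e^{\pi k/s})$, and then $\|\mathbf B^kX\|_s\to0$ as
$s\to0$, by \eqref{eq:shift}. This norm cannot decrease as $s$ decreases, so
$\mathbf B^kX=0$. Now \eqref{eq:taylor} reads $X=\sum_{n<k}c_nE_n$, which is the
assertion.
\end{proof}

\end{document}
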